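\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\Bscr}{\mathcal B}
\newcommand*{\Fscr}{\mathcal F}
\newcommand*{\Lscr}{\mathcal L}
\newcommand*{\Pscr}{\mathcal P}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\ex}{\mathrm{ex}}

\title{On the extremality criterion for nonlinear Markov processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Rehmeier and R\"ockner. Suppose that every member of a solution flow to a nonlinear Fokker--Planck--Kolmogorov equation is extremal among the solutions to its linearized equation. The theorem states that the flow then determines unique solution path laws to the associated McKean--Vlasov SDE, and that these laws form a nonlinear Markov process in the sense of McKean. We obtain both assertions from one lemma, whose proof consists of It\^o's formula and the definition of an extreme point. The hypotheses are those of the original theorem; in particular, the coefficients are only measurable. The superposition principle serves only to provide the existence of a weak solution.
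\end{abstract}

\noindent\textbf{Keywords:} Nonlinear Markov process, McKean--Vlasov SDE, nonlinear Fokker--Planck--Kolmogorov equation, solution flow, extreme point, weak uniqueness\\
\textbf{2020 MSC:} Primary 60J25, 35Q84; Secondary 60H10, 60J60

\section{Introduction}

This note is concerned with the main result of Rehmeier and R\"ockner \cite[Thm.~3.8]{RR25}, which constructs nonlinear Markov processes from solutions to nonlinear Fokker--Planck--Kolmogorov equations (FPKEs). We prove it in full generality, together with the uniqueness theorem \cite[Thm.~3.4]{RR25} to which its statement refers. No result of \cite{RR25} is used in the proofs.

\textbf{1.1 Linear situation.}
If the one-dimensional time marginals of solutions to a martingale problem are unique for \emph{every} initial datum, then the solutions are unique and Markovian, see \cite[Thm.~6.2.3]{SV79} and \cite[Ch.~4, Thm.~4.2]{EK86}. The classical proof conditions a solution on an event from its past and applies the hypothesis to the conditioned process. Conditioning changes the initial distribution, and this is why uniqueness is required for many initial data.

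\textbf{1.2 The theorem of Rehmeier and R\"ockner.}
Following McKean \cite{McK66}, one would like to represent solutions to
\begin{equation}\label{FPE}\tag{FPE}
\partial_t\mu_t=\partial^2_{ij}\big(a_{ij}(t,\mu_t,x)\mu_t\big)-\partial_i\big(b_i(t,\mu_t,x)\mu_t\big)
\end{equation}
as the time marginals of a Markovian family of solutions to the distribution-dependent SDE
\begin{equation}\label{DDSDE}\tag{DDSDE}
dX_t=b(t,\Lscr_{X_t},X_t)\,dt+\sigma(t,\Lscr_{X_t},X_t)\,dB_t,\qquad a=\tfrac12\sigma\sigma^T.
\end{equation}
By \cite{RR25}, this is possible for every solution flow whose members $\mu$ are extremal among the solutions, with the same initial datum, to the linear equation obtained by freezing $\mu$ in the coefficients.

The difficulty is that extremality concerns a single initial datum for each linear equation and initial time, so the classical argument does not apply as it stands. In \cite{RR25} this is overcome in three steps. First, extremality is shown to be equivalent to uniqueness among solutions dominated by a multiple of $\mu$ (Lemma 3.5 there). Second, this uniqueness is transferred to other initial data (Lemma 3.7). To this end, two hypothetical solutions are lifted to path space by the superposition principle, the lifts are disintegrated, and the resulting kernels are spliced together. Third, the classical argument is carried out with normalized weights that are bounded away from zero, using the stability of martingale problems under conditioning and disintegration from \cite{Tre16}.

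\textbf{1.3 Goals of this paper.}
Our aim is to show that the initial datum never has to be changed. Weighting a solution to \eqref{DDSDE} by a $[0,1]$-valued function of its past produces marginals which solve the linearized equation and lie between $0$ and $\mu$. If $\alpha$ and $\beta$ are two such curves with the same initial value, then
\[
\mu+(\alpha-\beta)\qquad\text{and}\qquad\mu-(\alpha-\beta)
\]
are probability solutions \emph{with the initial datum of $\mu$}, and their midpoint is $\mu$. Extremality gives $\alpha=\beta$. This is Lemma \ref{lem:key} below. One choice of the weights yields uniqueness, and another yields the nonlinear Markov property.

Thus the first two steps above are not needed, and the third requires neither normalizations, nor lower bounds on the weights, nor any result on conditioned or disintegrated martingale problems. As in \cite{RR25}, the existence of a weak solution with given marginals is quoted from the superposition principle. It holds without extremality, and it is the only purpose for which we use that principle.

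\textbf{1.4 Applications.}
The theorem has been applied to porous media and Burgers equations \cite{RR25}, the $2D$ vorticity Euler equations \cite{RRo24}, and the $p$-Laplace and Leibenson equations \cite{BRR24,BGRR25}, among others. Applications usually go through the variants \cite[Cor.~3.9, 3.10]{RR25}. Both can be read off from our proof, the second one with a stronger uniqueness assertion.

\textbf{1.5 Related literature.}
The two choices of weights are the classical ones from \cite{SV79,EK86}; see \cite[Lem.~2.12]{Tre16} for restricted classes of solutions and \cite{RRW22} for the nonlinear setting. Apart from \cite{RR25}, the closest work known to us is that of Beznea, C\^impean and R\"ockner \cite[Sect.~2.1]{BCR26}. They obtain uniqueness from \cite[Lem.~2.12]{Tre16} and the Markov property by the argument of \cite{EK86}. However, they \emph{assume} uniqueness of dominated solutions for all dominated initial data, which is the kind of information that the first two steps in 1.2 have to extract from extremality.

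Testing extremality by a symmetric bounded perturbation is a standard device, cf.\ Douglas \cite{Dou64}, and subtracting one dominated solution from $\mu$ already occurs in the proof of \cite[Lem.~3.5]{RR25}. The link between extremal and Markovian path laws goes back to Stroock and Yor \cite{SY80}. Our contribution is to perturb $\mu$ by the \emph{difference} of two weighted marginal curves, so that the classical argument runs directly under the extremality hypothesis.

\textbf{1.6 Structure of the paper.}
Section \ref{sec:def} recalls nonlinear Markov processes. The notions of solution are fixed in Subsection \ref{sec:eq}, and the whole proof is in Subsection \ref{sec:main}. Subsection \ref{sec:cor} contains the two variants, and Section \ref{sec:ex} an example.

\subsubsection*{Notation}
We write $\R_+=[0,\infty)$, and $\Pscr$ for the Borel probability measures on $\R^d$ with the weak topology. Further, $\mu(f)=\int f\,d\mu$, the law of a random variable $Z$ is $\Lscr_Z$, and repeated indices are summed. On $\Omega_s=C([s,\infty),\R^d)$ we have the coordinate maps $\pi^s_t$, which generate the Borel $\sigma$-algebra, and the filtration $\Fscr_{s,r}=\sigma(\pi^s_u:s\le u\le r)$.

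\section{Nonlinear Markov processes: Definition}\label{sec:def}

The following notion is \cite[Def.~2.1]{RR25}.

\begin{dfn}\label{def:NMP}
Let $\Pscr_0\subseteq\Pscr$. For $(s,\zeta)\in\R_+\times\Pscr_0$, let $\PP_{s,\zeta}$ be a Borel probability measure on $\Omega_s$, with marginals $\mu^{s,\zeta}_t=\PP_{s,\zeta}\circ(\pi^s_t)^{-1}$. This family is a \emph{nonlinear Markov process} if the following holds whenever $0\le s\le r\le t$ and $\zeta\in\Pscr_0$.
\begin{enumerate}
\item[(i)] $\mu^{s,\zeta}_t\in\Pscr_0$.
\item[(ii)] With $p_{(s,\zeta),(r,y)}$, $y\in\R^d$, denoting a regular version of $\PP_{r,\mu^{s,\zeta}_r}[\;\cdot\mid\pi^r_r=y]$, every $A\in\Bscr(\R^d)$ satisfies
\begin{equation}\label{MP}\tag{MP}
\PP_{s,\zeta}(\pi^s_t\in A\mid\Fscr_{s,r})=p_{(s,\zeta),(r,\pi^s_r)}(\pi^r_t\in A)\qquad\PP_{s,\zeta}\text{-a.s.}
\end{equation}
\end{enumerate}
\end{dfn}

\section{Construction of nonlinear Markov processes: Main result}

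\subsection{Equations and solutions}\label{sec:eq}

Let $b$ and $\sigma$ be Borel maps on $\R_+\times\Pscr\times\R^d$ with values in $\R^d$ and $\R^{d\times d}$, respectively. Put $a=\frac12\sigma\sigma^T$ and
\[
L_{t,\mu}\varphi(x)=a_{ij}(t,\mu,x)\,\partial^2_{ij}\varphi(x)+b_i(t,\mu,x)\,\partial_i\varphi(x).
\]
We work with the solution concepts of \cite[Def.~3.1]{RR25}.

\begin{dfn}\label{def:sol}
Let $(s,\zeta)\in\R_+\times\Pscr$.
\begin{enumerate}
\item[(i)] Given a weakly continuous curve $\mu=(\mu_t)_{t\ge s}$ in $\Pscr$, let $M^{s,\zeta}_\mu$ be the set of solutions to the \emph{linearized equation}. These are the weakly continuous curves $(\nu_t)_{t\ge s}$ in $\Pscr$ with $\nu_s=\zeta$ such that, for all $t\ge s$ and $\varphi\in C^2_c(\R^d)$,
\begin{gather}
\int_s^t\int_{\R^d}\big(|a(u,\mu_u,x)|+|b(u,\mu_u,x)|\big)\,\nu_u(dx)\,du<\infty,\label{int}\\
\nu_t(\varphi)-\nu_s(\varphi)=\int_s^t\nu_u(L_{u,\mu_u}\varphi)\,du.\label{lFPE}\tag{$\ell$FPE}
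\end{gather}
This set is convex, and $M^{s,\zeta}_{\mu,\ex}$ denotes the set of its extreme points.
\item[(ii)] The curve $\mu$ is a \emph{solution to \eqref{FPE}} from $(s,\zeta)$ if $\mu\in M^{s,\zeta}_\mu$.
\item[(iii)] For $\Pscr_0\subseteq\Pscr$, a \emph{solution flow} assigns to every $(s,\zeta)\in\R_+\times\Pscr_0$ a solution $\mu^{s,\zeta}$ to \eqref{FPE} from $(s,\zeta)$ in such a way that
\begin{equation}\label{flow}
\mu^{s,\zeta}_r\in\Pscr_0\quad\text{and}\quad\mu^{s,\zeta}_t=\mu^{r,\mu^{s,\zeta}_r}_t\qquad\text{for }s\le r\le t.
\end{equation}
\item[(iv)] A \emph{weak solution to \eqref{DDSDE}} from $(s,\zeta)$ is a continuous adapted process $(X_t)_{t\ge s}$ on a filtered probability space $(\Omega,\Fscr,(\Fscr_t)_{t\ge s},\PP)$ carrying a $d$-dimensional $(\Fscr_t)$-Brownian motion $B$, such that $\Lscr_{X_s}=\zeta$,
\begin{equation}\label{intX}
\E\int_s^t\big(|b(u,\Lscr_{X_u},X_u)|+|\sigma(u,\Lscr_{X_u},X_u)|^2\big)\,du<\infty\qquad\text{for all }t\ge s,
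\end{equation}
and \eqref{DDSDE} holds a.s.\ in integral form. Uniqueness always means uniqueness of the path law $\Lscr_X$ on $\Omega_s$.
\end{enumerate}
\end{dfn}

For existence we quote the Ambrosio--Figalli--Trevisan superposition principle \cite[Thm.~2.5]{Tre16}, in its nonlinear form due to Barbu and R\"ockner \cite[Sect.~2]{BR20}.

\begin{prop}[Superposition principle]\label{prop:SP}
For every solution $\mu$ to \eqref{FPE} from $(s,\zeta)$, there is a weak solution $X$ to \eqref{DDSDE} from $(s,\zeta)$ with $\Lscr_{X_t}=\mu_t$ for all $t\ge s$.
\end{prop}

\subsection{Main result}\label{sec:main}

We begin with the uniqueness theorem \cite[Thm.~3.4]{RR25}.

\begin{theorem}\label{thm:unique}
Let $\Pscr_0\subseteq\Pscr$, and let $\{\mu^{s,\zeta}\}_{(s,\zeta)\in\R_+\times\Pscr_0}$ be a solution flow satisfying
\begin{equation}\label{E}\tag{E}
\mu^{s,\zeta}\in M^{s,\zeta}_{\mu^{s,\zeta},\ex}\qquad\text{for all }(s,\zeta)\in\R_+\times\Pscr_0.
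\end{equation}
Then, for each $(s,\zeta)\in\R_+\times\Pscr_0$, exactly one measure $\PP_{s,\zeta}$ on $\Omega_s$ is the path law of a weak solution to \eqref{DDSDE} with one-dimensional time marginals $(\mu^{s,\zeta}_t)_{t\ge s}$.
\end{theorem}

Extremality enters only through the next lemma.

\begin{lem}\label{lem:key}
Let $\mu=(\mu_t)_{t\ge r}$ belong to $M^{r,\mu_r}_{\mu,\ex}$. Let $X$ and $Y$ be weak solutions to \eqref{DDSDE} on $(\Omega,\Fscr,(\Fscr_t),\PP)$ and $(\Omega',\Fscr',(\Fscr'_t),\PP')$, each started at some time $\le r$, such that $\Lscr_{X_t}=\Lscr_{Y_t}=\mu_t$ for $t\ge r$. Let $F\colon\Omega\to[0,1]$ be $\Fscr_r$-measurable and $G\colon\Omega'\to[0,1]$ be $\Fscr'_r$-measurable. If
\begin{equation}\label{key}
\E\big[F\,\one_A(X_t)\big]=\E'\big[G\,\one_A(Y_t)\big]\qquad\text{for all }A\in\Bscr(\R^d)
\end{equation}
holds for $t=r$, then it holds for all $t\ge r$.
\end{lem}

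\begin{proof}
Denote the two sides of \eqref{key} by $\alpha_t(A)$ and $\beta_t(A)$. These measures satisfy $0\le\alpha_t,\beta_t\le\mu_t$, and they are weakly continuous in $t$ by continuity of the paths. Their total masses $\E F$ and $\E'G$ do not depend on $t$, and they agree because $\alpha_r=\beta_r$.

For $\varphi\in C_c^2(\R^d)$ and $t\ge r$, It\^o's formula gives
\[
\varphi(X_t)-\varphi(X_r)-\int_r^tL_{u,\mu_u}\varphi(X_u)\,du=\int_r^t\big\langle\nabla\varphi(X_u),\sigma(u,\mu_u,X_u)\,dB_u\big\rangle.
\]
By \eqref{intX}, the right-hand side is a martingale vanishing at time $r$, so its product with $F$ has mean zero. Fubini's theorem, again justified by \eqref{intX}, yields
\[
\alpha_t(\varphi)-\alpha_r(\varphi)=\int_r^t\alpha_u(L_{u,\mu_u}\varphi)\,du.
\]
The same holds for $\beta$. Now put
\[
\nu^\pm_t:=\mu_t\pm(\alpha_t-\beta_t),\qquad t\ge r.
\]
Then $0\le\nu^\pm_t\le2\mu_t$, so $\nu^\pm$ are weakly continuous curves of probability measures which inherit the integrability condition \eqref{int} from $\mu$. They satisfy \eqref{lFPE} from time $r$ by linearity, and $\nu^\pm_r=\mu_r$. Hence $\nu^\pm\in M^{r,\mu_r}_\mu$. Since $\mu=\frac12(\nu^++\nu^-)$ is extremal, $\nu^+=\nu^-$, that is, $\alpha=\beta$.
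\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence is Proposition \ref{prop:SP}. Write $\mu=\mu^{s,\zeta}$. By \eqref{flow} and \eqref{E}, Lemma \ref{lem:key} applies to $(\mu_t)_{t\ge r}=\mu^{r,\mu_r}$ for every $r\ge s$.

Let $X$ and $Y$ be weak solutions with marginals $\mu$. We show by induction on $n$ that
\begin{equation}\label{fdd}
\PP(X_{t_1}\in A_1,\dots,X_{t_n}\in A_n)=\PP'(Y_{t_1}\in A_1,\dots,Y_{t_n}\in A_n)
\end{equation}
for all $s\le t_1<\dots<t_n$ and all Borel sets $A_i$. For $n=1$, both sides equal $\mu_{t_1}(A_1)$. For the induction step, take
\[
r=t_n,\qquad F=\prod_{i=1}^n\one_{A_i}(X_{t_i}),\qquad G=\prod_{i=1}^n\one_{A_i}(Y_{t_i}).
\]
At $t=r$, identity \eqref{key} is \eqref{fdd} with $A_n\cap A$ in place of $A_n$. By the lemma it also holds at $t=t_{n+1}$, which is \eqref{fdd} for $n+1$. Thus $\Lscr_X=\Lscr_Y$.
\end{proof}

We come to the main result, \cite[Thm.~3.8]{RR25}.

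\begin{theorem}\label{thm:main}
Under the assumptions of Theorem \ref{thm:unique}, the family $(\PP_{s,\zeta})_{(s,\zeta)\in\R_+\times\Pscr_0}$ is a nonlinear Markov process.
\end{theorem}

\begin{proof}
Condition (i) of Definition \ref{def:NMP} is part of \eqref{flow}. For (ii), fix $s\le r\le t$ and $\zeta\in\Pscr_0$, and write $\mu=\mu^{s,\zeta}$. Let $X$ and $Y$ be weak solutions with path laws $\PP_{s,\zeta}$ and $\PP_{r,\mu_r}$, respectively. By \eqref{flow}, both have the marginals $\mu^{r,\mu_r}$ from time $r$ on, and this curve is extremal by \eqref{E}.

Given $\Gamma\in\Fscr_{s,r}$, take
\[
F=\one_\Gamma(X),\qquad G=g(Y_r),
\]
where $g\colon\R^d\to[0,1]$ is a Borel function with $g(X_r)=\E[F\mid X_r]$ a.s. At time $r$, both sides of \eqref{key} equal $\int_Ag\,d\mu_r$. So \eqref{key} holds at time $t$ by Lemma \ref{lem:key}.

For $A\in\Bscr(\R^d)$, put $k(y)=p_{(s,\zeta),(r,y)}(\pi^r_t\in A)$, so that $k(Y_r)=\PP'(Y_t\in A\mid Y_r)$ a.s. Using \eqref{key}, then the definition of $k$, and then that of $g$, we find
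\[
\E\big[F\,\one_A(X_t)\big]=\E'\big[g(Y_r)\,\one_A(Y_t)\big]=\int_{\R^d}g\,k\,d\mu_r=\E\big[F\,k(X_r)\big].
\]
As $\Gamma\in\Fscr_{s,r}$ was arbitrary, this is \eqref{MP}.
\end{proof}

\subsection{Implications of the proof}\label{sec:cor}

The first corollary contains \cite[Cor.~3.9]{RR25}.

\begin{kor}\label{cor:dom}
Theorems \ref{thm:unique} and \ref{thm:main} remain true if \eqref{E} is replaced by the following condition: for each $(s,\zeta)\in\R_+\times\Pscr_0$, the only $\nu\in M^{s,\zeta}_{\mu^{s,\zeta}}$ with $\nu_t\le2\mu^{s,\zeta}_t$ for all $t\ge s$ is $\mu^{s,\zeta}$.
\end{kor}

\begin{proof}
In the proof of Lemma \ref{lem:key} we have $\nu^+\le2\mu$. The new condition therefore gives $\nu^+=\mu$, that is, $\alpha=\beta$.
\end{proof}

The second corollary allows for initial data, such as Dirac measures, at which extremality is unknown or false.

\begin{kor}\label{cor:sing}
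Let $\mathfrak P_0\subseteq\Pscr_0\subseteq\Pscr$, and let $\{\mu^{s,\zeta}\}_{(s,\zeta)\in\R_+\times\Pscr_0}$ be a solution flow with $\mu^{s,\zeta}_r\in\mathfrak P_0$ whenever $r>s$. Assume \eqref{E}, or the condition of Corollary \ref{cor:dom}, only for $\zeta\in\mathfrak P_0$. Then the conclusions of Theorems \ref{thm:unique} and \ref{thm:main} hold on all of $\R_+\times\Pscr_0$.
\end{kor}

\begin{proof}
The conclusion of Lemma \ref{lem:key} is still available for $(\mu^{s,\zeta}_t)_{t\ge r}$ if $r>s$. This gives \eqref{fdd} for $t_1>s$, which determines the path law because $\pi^s_s=\lim_{t\downarrow s}\pi^s_t$. It also gives \eqref{MP} for $r>s$. For $r=s$, \eqref{MP} is the definition of the kernel, since $\Fscr_{s,s}=\sigma(\pi^s_s)$ and $\mu^{s,\zeta}_s=\zeta$.
\end{proof}

This contains \cite[Cor.~3.10]{RR25}, where uniqueness is asserted for $\zeta\in\mathfrak P_0$ only. For Dirac initial data, uniqueness under a hypothesis of this type was proved by Abedi, Bechtold and Rehmeier \cite[Sect.~4]{ABR26}.

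\section{An example}\label{sec:ex}

Corollary \ref{cor:sing} covers flows for which \eqref{E} fails. Let $d=1$, $\sigma=0$ and $b(t,\mu,x)=2\operatorname{sgn}(x)\sqrt{|x|}$, and set
\[
\zeta_c=\tfrac12(\delta_{c^2}+\delta_{-c^2}),\qquad\Pscr_0=\{\zeta_c:c\ge0\},\qquad\mathfrak P_0=\{\zeta_c:c>0\}.
\]
The curves $t\mapsto\pm(c+t-s)^2$ solve $\dot x=2\operatorname{sgn}(x)\sqrt{|x|}$, so $\mu^{s,\zeta_c}_t=\zeta_{c+t-s}$ defines a solution flow. For $c=0$, it is the midpoint of the two distinct solutions $t\mapsto\delta_{\pm(t-s)^2}$ from $(s,\delta_0)$. Hence \eqref{E} fails.

For $c>0$, let $\nu\le2\mu^{s,\zeta_c}$ be a solution from $(s,\zeta_c)$, so that $\nu_t$ is carried by $\{\pm(c+t-s)^2\}$. Test \eqref{lFPE} with a function which vanishes on $(-\infty,0]$ and equals $1$ near $[c^2,(c+t-s)^2]$. This shows that the positive atom of $\nu_t$ has mass $\frac12$, so $\nu=\mu^{s,\zeta_c}$. By Corollary \ref{cor:sing}, the flow determines a unique nonlinear Markov process of solution path laws.

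\end{document}
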